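\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Generalized Lower Bounds for Buchsbaum* Complexes over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lower bounds in all degrees are established for the $h$-numbers of doubly Cohen--Macaulay and Buchsbaum* complexes over an arbitrary field, where Lefschetz elements need not exist. For a $(d-1)$-dimensional doubly Cohen--Macaulay complex and $i<k\leq d-i$, it is shown that $h_k$ is at least $\ln 2$ times the average of $h_0,\ldots,h_i$. For flag complexes and balanced complexes it is shown that $h_j\geq h_0+\cdots+h_{j-1}$ whenever $j\leq d/14$, so that a fixed proportion of the generalized lower bound inequalities hold over every field. A similar result is obtained for complexes without large missing faces. In addition, the Bj\"orner--Swartz inequality $h_{d-1}\geq h_1$ is proved over every field. The proofs use linear analogues of the theorems of Kneser and Pl\"unnecke from additive combinatorics.
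\end{abstract}

\section{Introduction}

The face numbers of a $(d-1)$-dimensional simplicial complex $\Delta$ are nonnegative combinations of its $h$-numbers $h_0,\ldots,h_d$, and most lower bound theorems for face numbers are inequalities among the $h$-numbers. A natural setting for these theorems is Baclawski's class \cite{Bac82} of complexes that are doubly Cohen--Macaulay (2-CM) over a field $\kk$, which contains all $\kk$-homology spheres. The Buchsbaum* complexes of Athanasiadis and Welker \cite{AW} form a larger class, which also contains the closed orientable $\kk$-homology manifolds.

Bj\"orner and Swartz \cite[Problem 4.2]{Sw06} asked whether the face rings of 2-CM complexes have Lefschetz elements, as the face rings of simplicial polytopes do. The linear inequalities that would follow are
\begin{equation}\label{BS}
h_k(\Delta)\geq h_i(\Delta)\qquad\text{for } i<k\leq d-i .
\end{equation}
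For a homology sphere, (\ref{BS}) says that the $h$-vector is unimodal; these are the generalized lower bound inequalities. Nevo \cite{Ne07} proved the first nontrivial case, $h_2\geq h_1$, over every field.

The work of Adiprasito \cite{Ad}, Papadakis and Petrotou \cite{PP}, and Adiprasito, Papadakis, and Petrotou \cite{APP} led to a proof of (\ref{BS}) for complexes that are 2-CM over $\mathbb{F}_2$; see also \cite{KX,Oba}, and see \cite{LS} for refinements. This method does not extend to all fields. Adiprasito and Hakavuori \cite[Appendix B]{AH} constructed a rational homology $6$-sphere that contains the complete $3$-skeleton on nine vertices. The quotient of its face ring by any eight linear forms is nonzero in degree four, although $h_3=h_4$, and so it has no Lefschetz element. Thus (\ref{BS}) requires a different argument over $\mathbb{Q}$. This is the essential case, since a complex that is 2-CM over some field is 2-CM over $\mathbb{Q}$.

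Our first goal is to prove an averaged form of (\ref{BS}), up to an absolute constant, in the entire range of indices and over every field. We show (Theorem \ref{average}) that a 2-CM complex satisfies
\[
h_k\;\geq\;(\ln 2)\cdot\frac{h_0+h_1+\cdots+h_i}{i+1}\qquad\text{for } i<k\leq d-i .
\]
The constant cannot be raised above $1$. We also prove (\ref{BS}) itself for $i=1$ and all $k$ (Theorem \ref{first}). This includes the inequality $h_{d-1}\geq h_1$, conjectured by Bj\"orner and Swartz, which Browder and Klee \cite{BK} proved over every field for $d=4$.

Stronger bounds are expected for flag complexes and balanced complexes. Over an arbitrary field, Athanasiadis \cite{Ath} showed that flag 2-CM complexes satisfy $h_j\geq\binom dj$. In the balanced case, the inequality $d\cdot h_j\geq\binom dj h_1$ was proved for $j=2$ by Goff, Klee, and Novik \cite{GKN} and for $j=3$ by Browder and Klee \cite{BK}. Klee and Novik \cite{KN} conjectured that balanced polytopes satisfy
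\begin{equation}\label{BGLB}
j\cdot h_j\geq(d-j+1)\,h_{j-1}\qquad\text{for } j\leq d/2 .
\end{equation}
This was proved by Juhnke-Kubitzke and Murai \cite{JM} and extended by Oba \cite{Oba} to balanced complexes that are 2-CM over $\mathbb{F}_2$. For flag $\mathbb{F}_2$-homology spheres, Choi \cite{Choi} proved Gal's conjecture; see also \cite{AH}. These last results depend on convexity or on characteristic two.

Our second goal is to show that for these two classes a fixed proportion of the inequalities (\ref{BS}) hold over every field, with no loss in the constant. We prove (Theorem \ref{separated} and Corollary \ref{ranges}) that a flag or balanced 2-CM complex satisfies
\[
h_j\;\geq\; h_0+h_1+\cdots+h_{j-1}\qquad\text{for } j\leq d/14 .
\]
The same conclusion holds for complexes whose missing faces have dimension at most $r$, with $14$ replaced by a constant depending on $r$. In the balanced case we deduce (\ref{BGLB}) for $j\leq d/14$, up to an absolute constant (Theorem \ref{balanced}). Theorems \ref{average}, \ref{first}, and \ref{separated} are proved for all Buchsbaum* complexes, after a correction of the $h$-numbers by Betti numbers. We do not prove (\ref{BS}) in full.

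The idea is to divide the face ring by only $d-1$ linear forms. What remains is essentially a filtered algebra of functions on the set of facets. A general element of this algebra is invertible, and so its subspaces behave much like finite subsets of an abelian group. The $h$-numbers then measure the growth of iterated sumsets. An argument of Kneser type shows that a subspace must grow substantially over many steps, and an argument of Pl\"unnecke type shows that it must therefore grow at the first step.

Section \ref{notation} collects the definitions and the results that we quote. In Section \ref{functions} we construct the algebra of functions on facets and prove the two growth estimates. Section \ref{lower} contains the bounds for arbitrary Buchsbaum* complexes, and Section \ref{flag} treats flag complexes, balanced complexes, and complexes without large missing faces.

\section{Notation and Definitions}\label{notation}

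Throughout, $\Delta$ is a finite simplicial complex of dimension $d-1$ with $d\geq2$. Its \textit{facets} are its maximal faces, and a \textit{ridge} is a face with $d-1$ vertices. If $f_{i-1}$ denotes the number of faces with $i$ vertices, then the $h$-numbers are given by $\sum_j h_jt^j=\sum_i f_{i-1}t^i(1-t)^{d-i}$. For a face $\tau$, we write $\lk_\Delta\tau$ for its link and $\cost_\Delta\tau$ for the subcomplex of faces that do not contain $\tau$. We set $\binom{n}{\leq b}=\binom n0+\cdots+\binom nb$.

Homology is taken with coefficients in a field $\kk$, and $\widetilde\beta_i=\dim_\kk\widetilde H_i(\Delta)$. None of our hypotheses or conclusions is affected by a field extension, so \textit{we assume that $\kk$ is infinite}.

A pure complex is \textit{Buchsbaum} if all of its vertex links are Cohen--Macaulay. A Cohen--Macaulay complex is \textit{2-CM} if the deletion of any vertex leaves a Cohen--Macaulay complex of the same dimension. We use the following form of the definition of Athanasiadis and Welker; see \cite[Section 2]{BK}.

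\begin{definition}
A $(d-1)$-dimensional Buchsbaum complex $\Delta$ is \textbf{Buchsbaum*} if the map $\widetilde H_{d-1}(\Delta)\to\widetilde H_{d-1}(\Delta,\cost_\Delta\tau)$ is surjective for every nonempty face $\tau$.
\end{definition}

The 2-CM complexes are exactly the Cohen--Macaulay Buchsbaum* complexes \cite{AW}. We need the definition only when $\tau$ is a facet or a ridge. In these two cases it gives the following.
\begin{enumerate}
\item[(B1)] Every facet lies in the support of a $(d-1)$-cycle.
\item[(B2)] If distinct facets $P$ and $P'$ contain a ridge $R$, then there is a $(d-1)$-cycle whose support contains $P$, $P'$, and no other facet containing $R$.
\end{enumerate}

We set
\[
h'_j=h_j+\binom dj\sum_{i=0}^{j-1}(-1)^{j-i-1}\widetilde\beta_{i-1}
\qquad\text{and}\qquad
\hh_j=h'_j-\binom{d-1}{j}\widetilde\beta_{j-1}.
\]
Our results are stated in terms of the numbers $\hh_j$. For $j<d$, the number $\hh_j$ lies between $h'_j$ and the familiar number $h''_j=h'_j-\binom dj\widetilde\beta_{j-1}$. \textit{If $\Delta$ is Cohen--Macaulay, then $\hh_j=h_j$ for all $j$.}

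Let $\kk[\Delta]$ be the face ring of $\Delta$ and $\m$ its irrelevant ideal, and write $x_G=\prod_{v\in G}x_v$ for a face $G$. The quotient of $\kk[\Delta]$ by a linear system of parameters is spanned by the monomials $x_G$ \cite[Section III.2]{St96}. We also need the following standard results of Schenzel \cite{Sch}; see also \cite{NS}.

\begin{theorem}\label{schenzel}
Let $\Delta$ be a $(d-1)$-dimensional Buchsbaum complex, and let $\theta_1,\ldots,\theta_d$ be a linear system of parameters for $\kk[\Delta]$. Then, for $0\leq j\leq d$:
\begin{enumerate}
\item[\rm(a)] the degree $j$ part of $\kk[\Delta]/(\theta_1,\ldots,\theta_d)$ has dimension $h'_j$;
\item[\rm(b)] the module $H^0_\m\big(\kk[\Delta]/(\theta_1,\ldots,\theta_{d-1})\big)$ is annihilated by $\m$, and its degree $j$ part has dimension $\binom{d-1}{j}\widetilde\beta_{j-1}$.
\end{enumerate}
\end{theorem}

A \textit{missing face} of $\Delta$ is a minimal set of vertices that is not a face. Its dimension is one less than its size, and $\Delta$ is \textit{flag} if every missing face has dimension one. The complex $\Delta$ is \textit{balanced} if its graph is equipped with a proper coloring by the set $[d]$. In this case, for $T\subseteq[d]$, the faces whose colors lie in $T$ form the \textit{rank-selected subcomplex} $\Delta_T$. If $\Delta$ is 2-CM, then so is $\Delta_T$; see \cite[Section 3]{BK}. Stanley's formula $h_j(\Delta)=\sum_{|S|=j}h_j(\Delta_S)$ \cite{St79}, applied to $\Delta$ and to each $\Delta_T$, gives
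\begin{equation}\label{ranksum}
\sum_{|T|=t}h_j(\Delta_T)=\binom{d-j}{t-j}h_j(\Delta)\qquad\text{for } j\leq t\leq d.
\end{equation}

Finally, let $Y$ be a finite set and let $\kk^Y$ be the algebra of functions $Y\to\kk$. Its \textit{units} are the functions that vanish nowhere. For subspaces $S,T\subseteq\kk^Y$, we write $ST$ for the span of the products $st$ with $s\in S$ and $t\in T$. The \textit{support} of a subspace is the union of the supports of its elements. Since $\kk$ is infinite, it is also the support of a single element of the subspace, and a subspace that contains a unit is spanned by units. The following linear version of Kneser's theorem is due to Mirandola and Z\'emor \cite{MZ} and to Beck and Lecouvey \cite{BL}. We use it only for Theorem \ref{first}.

\begin{theorem}\label{kneser}
If $S,T\subseteq\kk^Y$ are subspaces that contain the constant function $1$, then
\[
\dim ST\geq\dim S+\dim T-\dim\{u\in\kk^Y: uST\subseteq ST\}.
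\]
\end{theorem}

\section{Functions on the Facets of a Buchsbaum* Complex}\label{functions}

In this section $\Delta$ is a $(d-1)$-dimensional Buchsbaum* complex and $\PP$ is its set of facets. Let $e_d$ be the last standard basis vector of $\kk^d$. Choose a vector $a_v=(a_{v,1},\ldots,a_{v,d})\in\kk^d$ for each vertex $v$, in such a way that any $d$ vectors from the list consisting of $e_d$ and the $a_v$ are linearly independent. The forms $\theta_i=\sum_v a_{v,i}x_v$ are then a linear system of parameters for $\kk[\Delta]$.

For each facet $P$, write
\[
e_d=\sum_{v\in P}x_v(P)\,a_v ,
\]
and set $x_v(P)=0$ for $v\notin P$. By general position, $x_v(P)\neq0$ for all $v\in P$. In this way each variable $x_v$ becomes a function on $\PP$, and we obtain an algebra homomorphism $\kk[\Delta]\to\kk^{\PP}$. It sends $\theta_1,\ldots,\theta_{d-1}$ to $0$ and $\theta_d$ to $1$. The support of the function $x_G$ is the set of facets that contain $G$.

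Let $L_j\subseteq\kk^{\PP}$ be the image of $\kk[\Delta]_j$. Since $1\in L_1$, and since $x_P$ is supported on the single facet $P$, we have
\[
\kk=L_0\subseteq L_1\subseteq\cdots\subseteq L_d=\kk^{\PP}\qquad\text{and}\qquad L_iL_j=L_{i+j}.
\]
The monomials $x_G$ span $\kk[\Delta]/(\theta_1,\ldots,\theta_d)$, so induction on $j$ shows that $L_j$ is spanned by the functions $x_G$ with $|G|\leq j$. For $Y\subseteq\PP$, let
\[
H_Y(j)=\dim\,(L_j|_Y)
\]
be the dimension of the restriction of $L_j$ to $Y$. This section is devoted to the following criterion.

\begin{proposition}\label{criterion}
Let $0\leq i<k$ and $b\geq0$ be integers with $k+b\leq d$, and let $\lambda>0$ be a real number. Suppose that
\[
H_Y(b)\geq\big((1+\lambda)^{b+1}-1\big)\,H_Y(i)
\]
whenever $Y$ is the support of a nonzero function in $L_{k-1}$. Then $\hh_k\geq\lambda\,(\hh_0+\cdots+\hh_i)$.
\end{proposition}

The proof requires four lemmas. The first two translate our hypotheses on $\Delta$ into properties of the spaces $L_j$.

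\begin{lemma}\label{hilbert}
For $0\leq j\leq d$, we have $\dim L_j=\hh_0+\cdots+\hh_j$.
\end{lemma}

\begin{proof}
Let $B=\kk[\Delta]/(\theta_1,\ldots,\theta_{d-1})$ and $N=H^0_\m(B)$. We first claim that evaluation gives an isomorphism $B/(\theta_d-1)\to\kk^{\PP}$. The geometric points of $B/(\theta_d-1)$ are the solutions of $\sum_vx_va_v=e_d$ whose support is a face of $\Delta$. By general position these are exactly the points $(x_v(P))_v$ with $P\in\PP$. In the local ring at such a point, $x_P$ is a unit, so $x_u=0$ for all $u\notin P$. The $d$ linear equations then determine the remaining $d$ variables. Hence each local ring is $\kk$, and the claim follows.

Since $B/(\theta_d)$ is finite-dimensional, $N$ is the kernel of the map $B\to B[\theta_d^{-1}]$. Each graded piece of $B[\theta_d^{-1}]$ is identified with $B/(\theta_d-1)$ by setting $\theta_d=1$. Therefore $L_j\cong(B/N)_j$.

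The form $\theta_d$ is a nonzerodivisor on $B/N$, and it annihilates $N$ by Theorem \ref{schenzel}(b). Thus the sequence
\[
0\to N\to B/\theta_dB\to (B/N)/\theta_d(B/N)\to0
\]
is exact. Comparing dimensions in degree $j$ and using Theorem \ref{schenzel}, we obtain $\dim L_j-\dim L_{j-1}=\hh_j$, where $L_{-1}=0$.
\end{proof}

Part (a) of the next lemma is the Cayley--Bacharach property of the point set $\PP$. Its proof is the usual residue computation behind the localization formula for the degree map; compare \cite[Section 4]{AH}.

\begin{lemma}\label{CB}
\begin{enumerate}
\item[\rm(a)] No nonzero function in $L_{d-1}$ is supported on a single facet.
\item[\rm(b)] If $\Delta$ is connected and $u\in\kk^{\PP}$ satisfies $uL_{d-1}\subseteq L_{d-1}$, then $u$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a $(d-1)$-cycle. For an ordered facet $P$, let $z_P$ be its coefficient in $z$ and let $[P]=\det(a_v)_{v\in P}$. The number $w_P=z_P/\big([P]\,x_P(P)\big)$ does not depend on the ordering of $P$. We claim that
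\begin{equation}\label{residue}
\sum_{P\in\PP}w_P\,f(P)=0\qquad\text{for all } f\in L_{d-1}.
\end{equation}

For $y\in\kk^d$, let $p_P(y)$ be the vector supported on $P$ that satisfies $\sum_v p_P(y)_v\,a_v=y$. Represent $f$ by a homogeneous polynomial $g$ of degree $d-1$, and consider
\[
\Phi(y)=\sum_{P\in\PP}\frac{z_P\;g(p_P(y))}{[P]\,\prod_{v\in P}p_P(y)_v}.
\]
This rational function is homogeneous of degree $-1$. It has at most simple poles, and they lie along the hyperplanes spanned by the sets $a_R=\{a_u:u\in R\}$, where $R$ is a ridge. Distinct ridges give distinct hyperplanes.

Fix an ordered ridge $R$, and order each facet containing it as $P=(R,v)$. By Cramer's rule, $[P]\,p_P(y)_v=\det(a_R,y)$. When $y$ lies in the span of $a_R$, the vector $p_P(y)$ is supported on $R$ and does not depend on $v$; call it $p_R(y)$. The restriction of $\det(a_R,y)\,\Phi(y)$ to this hyperplane is therefore
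\[
\Big(\sum_{v}z_{(R,v)}\Big)\cdot\frac{g(p_R(y))}{\prod_{u\in R}p_R(y)_u},
\]
which vanishes because $z$ is a cycle. Hence $\Phi$ has no poles. Having negative degree, it is zero, and $\Phi(e_d)=0$ is (\ref{residue}).

By (B1), for any given facet $P$ we may choose $z$ with $w_P\neq0$. This proves (a).

For (b), let $P$ and $P'$ be distinct facets that contain a ridge $R$, and choose $z$ as in (B2). Applying (\ref{residue}) to $x_R$ gives $w_Px_R(P)=-w_{P'}x_R(P')\neq0$. Applying it to $ux_R$ then gives $u(P)=u(P')$. In a connected Buchsbaum complex the link of every face with at most $d-2$ vertices is connected, and so any two facets are joined by a sequence of facets in which consecutive terms share a ridge. Thus $u$ is constant.
\end{proof}

The next lemma bounds the growth of a subspace from below. Its proof uses the linear form of the Dyson transform, as in \cite{HLX,BL,MZ}.

\begin{lemma}\label{dyson}
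Let $X\subseteq L_a$ be a nonzero subspace with support $Y$, and let $b\geq 0$ satisfy $a+b\leq d-1$. Then
\[
\dim XL_{b+1}\geq\dim X+H_Y(b).
\]
\end{lemma}

\begin{proof}
Identify $\kk^Y$ with the space of functions on $\PP$ that vanish outside $Y$. Consider all pairs $(S,T)$ of subspaces of $\kk^Y$ such that
\[
1_Y\in S,\qquad X\subseteq T,\qquad ST\subseteq XL_b,\qquad \dim S+\dim T=H_Y(b)+\dim X .
\]
One such pair is $(L_b|_Y,X)$. Choose a pair for which $\dim S$ is minimal.

Suppose that $Su\not\subseteq T$ for some $u\in T$ that is a unit of $\kk^Y$. Set $S'=S\cap Tu^{-1}$ and $T'=T+Su$. Then $1_Y\in S'$, and $S'T'\subseteq ST+(Tu^{-1})(Su)=ST$. Since $\dim S'=\dim(Su\cap T)$, we have $\dim S'+\dim T'=\dim S+\dim T$ and $\dim S'<\dim S$. This contradicts minimality. The space $T$ contains a unit of $\kk^Y$ and is therefore spanned by units, so we conclude that $ST\subseteq T$.

Let $Y_1,\ldots,Y_c$ be the maximal subsets of $Y$ on which all functions in $S$ are constant. Then $\dim S\leq c$, and the algebra generated by $S$ contains the indicator function of each $Y_\alpha$. Hence $T=T_1\oplus\cdots\oplus T_c$, where $T_\alpha$ has support $Y_\alpha$. Moreover $T\subseteq XL_b\subseteq L_{d-1}$.

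If $T_\alpha L_1=T_\alpha$, then $T_\alpha L_d=T_\alpha$, so $T_\alpha$ contains a nonzero function supported on a single facet. This is impossible by Lemma \ref{CB}(a). Thus $\dim T_\alpha L_1\geq\dim T_\alpha+1$ for each $\alpha$. The spaces $T_\alpha L_1$ have disjoint supports, and so
\[
\dim XL_{b+1}\geq\dim TL_1\geq\dim T+c\geq\dim T+\dim S=\dim X+H_Y(b).\qedhere
\]
\end{proof}

The last lemma produces a subspace whose growth is bounded from above. The device of passing to an extremal subspace comes from Petridis's proof \cite{Pet} of Pl\"unnecke's inequality; see \cite{Lec,BL} for linear versions of that inequality.

\begin{lemma}\label{plunnecke}
Let $1\leq k\leq d$ and $\lambda>0$. There is a subspace $X\subseteq L_{k-1}$ such that, with $\varepsilon=\dim XL_1-\dim X$,
\begin{enumerate}
\item[\rm(a)] $\hh_k\geq \varepsilon+\lambda\,(\dim L_{k-1}-\dim X)$; and
\item[\rm(b)] $\dim XL_b-\dim X\leq \varepsilon\cdot\dfrac{(1+\lambda)^b-1}{\lambda}$ for all $b\geq0$.
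\end{enumerate}
\end{lemma}

\begin{proof}
For a subspace $Z\subseteq\kk^{\PP}$, let $\varphi(Z)=\dim ZL_1-(1+\lambda)\dim Z$. Choose $X$ to minimize $\varphi$ among all subspaces of $L_{k-1}$. By Lemma \ref{hilbert}, the inequality $\varphi(L_{k-1})\geq\varphi(X)$ is statement (a).

Call a subspace $W$ \textit{slow} if $\varphi(W)\leq\varphi(Z)$ for all subspaces $Z\subseteq W$. The space $X$ is slow, and so is $uX$ for every unit $u$ of $\kk^{\PP}$. We claim that a sum of slow subspaces is slow. For any subspaces $Z$ and $W$ we have $(Z+W)L_1=ZL_1+WL_1$ and $(Z\cap W)L_1\subseteq ZL_1\cap WL_1$. Hence
\[
\varphi(Z+W)+\varphi(Z\cap W)\leq\varphi(Z)+\varphi(W).
\]
If $W$ is slow, this gives $\varphi(Z+W)\leq\varphi(Z)$ for every $Z$. Now let $W_1$ and $W_2$ be slow and let $Z\subseteq W_1+W_2$. Then
\[
\varphi(W_1+W_2)=\varphi(Z+W_1+W_2)\leq\varphi(Z+W_1)\leq\varphi(Z),
\]
which proves the claim.

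Since $L_b$ is spanned by units, it follows that $XL_b$ is slow for every $b$. For $b\geq 1$, set $\varepsilon_b=\dim XL_b-\dim XL_{b-1}$. The inequality $\varphi(XL_b)\leq\varphi(XL_{b-1})$ says that $\varepsilon_{b+1}\leq(1+\lambda)\varepsilon_b$. As $\varepsilon_1=\varepsilon$, summing a geometric series gives (b).
\end{proof}

We can now prove the criterion.

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $X$ and $\varepsilon$ be as in Lemma \ref{plunnecke}, and let $Y$ be the support of $X$. We claim that $\varepsilon\geq\lambda H_Y(i)$. This is clear if $X=0$. Otherwise $Y$ is the support of a nonzero function in $L_{k-1}$. Since $(k-1)+b\leq d-1$, our hypothesis and Lemmas \ref{dyson} and \ref{plunnecke}(b) give
\[
\big((1+\lambda)^{b+1}-1\big)H_Y(i)\leq H_Y(b)\leq\dim XL_{b+1}-\dim X\leq \varepsilon\cdot\frac{(1+\lambda)^{b+1}-1}{\lambda},
\]
and the claim follows.

The functions in $L_i$ that vanish on $Y$ form a subspace of $L_{k-1}$ of dimension $\dim L_i-H_Y(i)$. This subspace meets $X$ only in zero, because $X$ is supported on $Y$. Hence $\dim L_{k-1}-\dim X\geq\dim L_i-H_Y(i)$. By Lemma \ref{plunnecke}(a) and Lemma \ref{hilbert},
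\[
\hh_k\geq\lambda H_Y(i)+\lambda\big(\dim L_i-H_Y(i)\big)=\lambda\,(\hh_0+\cdots+\hh_i).\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{lower}

Our first application of Proposition \ref{criterion} requires no information about the sets $Y$.

\begin{theorem}\label{average}
Let $\Delta$ be a $(d-1)$-dimensional complex that is Buchsbaum* over a field $\kk$. If $0\leq i<k\leq d-i$, then
\[
\hh_k\;\geq\;\big(2^{1/(i+1)}-1\big)\,(\hh_0+\cdots+\hh_i)\;\geq\;(\ln2)\cdot\frac{\hh_0+\cdots+\hh_i}{i+1}.
\]
In particular, these inequalities hold for the $h$-numbers of every complex that is 2-CM over some field.
\end{theorem}

\begin{proof}
Apply Proposition \ref{criterion} with $b=i$ and $\lambda=2^{1/(i+1)}-1$. Its hypothesis then reads $H_Y(i)\geq H_Y(i)$. The second inequality holds because $2^x-1\geq x\ln2$.
\end{proof}

The boundary of the $d$-simplex has $h_j=1$ for all $j$, so $\ln 2$ cannot be replaced by a constant larger than $1$. The range of indices is also best possible. Indeed, if $d-i<k\leq d$ and $i\leq d/2$, then for the boundary of the cyclic $d$-polytope on $n$ vertices the ratio $h_k/h_i$ tends to zero as $n\to\infty$.

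For $i=1$ there is no loss in the constant. The inequalities in the next theorem have the same form as those of Stanley \cite{St91} for Cohen--Macaulay domains. Here Lemma \ref{CB}(b) takes the place of irreducibility.

\begin{theorem}\label{first}
Let $\Delta$ be a connected $(d-1)$-dimensional complex that is Buchsbaum* over a field $\kk$. If $a\geq 0$, $b\geq1$, and $a+b\leq d-1$, then
\[
\hh_{a+1}+\cdots+\hh_{a+b}\;\geq\;\hh_1+\cdots+\hh_b .
\]
In particular, $h'_k\geq\hh_k\geq h_1$ for $1\leq k\leq d-1$, and every complex that is 2-CM over some field satisfies $h_{d-1}\geq h_1$.
\end{theorem}

\begin{proof}
If $uL_{a+b}\subseteq L_{a+b}$, then multiplying by $L_{d-1-a-b}$ gives $uL_{d-1}\subseteq L_{d-1}$. By Lemma \ref{CB}(b), $u$ is constant. Theorem \ref{kneser} now gives $\dim L_{a+b}\geq\dim L_a+\dim L_b-1$, which is the stated inequality by Lemma \ref{hilbert}. For the last sentence, take $b=1$ and note that $\hh_1=h_1$ when $\Delta$ is connected.
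\end{proof}

\section{Flag and Balanced Complexes}\label{flag}

To obtain a larger value of $\lambda$ in Proposition \ref{criterion}, we need the functions $H_Y$ to grow exponentially. The following condition guarantees this.

\begin{definition}
Let $r$ be a positive integer. A pure simplicial complex is \textbf{$r$-separated} if the union of any two distinct facets contains a missing face of dimension at most $r$.
\end{definition}

The union of two distinct facets is never a face. Hence every pure complex with no missing faces of dimension larger than $r$ is $r$-separated; such complexes are studied in \cite{Ne08,GKN}. In particular, pure flag complexes are $1$-separated. Pure balanced complexes are also $1$-separated, since any $d+1$ vertices include two of the same color.

\begin{theorem}\label{separated}
Let $\Delta$ be a $(d-1)$-dimensional $r$-separated complex that is Buchsbaum* over a field $\kk$. Let $0\leq i<k\leq d-i$, and set $n=\lceil(d-k-i+1)/r\rceil$. If $\lambda>0$ satisfies
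\begin{equation}\label{condition}
\Big(\frac{2+\lambda}{1+\lambda}\Big)^{n}\;\geq\;(n+1)\,(1+\lambda)^{i+1}\binom{d}{\leq i},
\end{equation}
then $\hh_k\geq\lambda\,(\hh_0+\cdots+\hh_i)$.
\end{theorem}

We prove this by means of two lemmas, in which $\Delta$ is as in the theorem and the notation is that of Section \ref{functions}. The first rests on a Pascal-type recursion, in the spirit of the proofs of $h_j\geq\binom dj$ in \cite{Ath,AW,BK}. The point is that it applies to the support of an arbitrary function.

\begin{lemma}\label{pascal}
Let $Y$ be the support of a nonzero function $f\in L_a$, and let $n\geq0$ be an integer with $a+(n-1)r\leq d-1$. Then $H_Y(b)\geq\binom n{\leq b}$ for all $b\geq0$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$ or $b=0$, the claim says only that $Y$ is nonempty. Suppose that $n,b\geq1$. Then $a\leq d-1$, so $Y$ contains two distinct facets $P$ and $P'$ by Lemma \ref{CB}(a). Since $\Delta$ is $r$-separated, some subset of $P\cup P'$ with at most $r+1$ elements lies in no facet belonging to $Y$. Let $\sigma$ be a minimal such subset. Every vertex of $\sigma$ lies in $P$ or in $P'$, so $\sigma$ contains two distinct vertices $v$ and $v'$.

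By the minimality of $\sigma$, the functions $f\cdot x_{\sigma\setminus v'}$ and $f\cdot x_{\sigma\setminus v}$ are nonzero elements of $L_{a+r}$. Let $Y_1,Y_2\subseteq Y$ be their respective supports. The function $x_v$ vanishes nowhere on $Y_1$. It vanishes identically on $Y_2$, because no facet in $Y$ contains $\sigma$. Thus the kernel of the restriction map $L_b|_Y\to L_b|_{Y_2}$ contains $(x_vL_{b-1})|_Y$, which has dimension at least $H_{Y_1}(b-1)$. By induction,
\[
H_Y(b)\geq H_{Y_2}(b)+H_{Y_1}(b-1)\geq\binom{n-1}{\leq b}+\binom{n-1}{\leq b-1}=\binom n{\leq b}.\qedhere
\]
\end{proof}

The bound in Lemma \ref{pascal} does not grow with the size of $Y$. We obtain one that does by applying the lemma in many places at once.

\begin{lemma}\label{growth}
Let $Y$ be the support of a nonzero function $f\in L_a$, and let $i\geq0$ and $n\geq 1$ be integers with $a+i+(n-1)r\leq d-1$. Then for all $b\geq0$,
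\[
H_Y(i+b)\;\geq\;H_Y(i)\cdot\binom n{\leq b}\Big/\binom d{\leq i}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of faces with at most $i$ vertices that lie in some facet belonging to $Y$. The functions $x_G$ with $G\in\mathcal G$ span $L_i|_Y$, so $|\mathcal G|\geq H_Y(i)$.

For $G\in\mathcal G$, the function $fx_G$ is a nonzero element of $L_{a+i}$. By Lemma \ref{pascal}, its support contains a set $Y_G$ of $\binom n{\leq b}$ facets such that $L_b|_{Y_G}=\kk^{Y_G}$. Each facet in $Y_G$ belongs to $Y$ and contains $G$.

Given a linear order on $\mathcal G$, let $Y'_G$ be the set of those $P\in Y_G$ for which $G$ is the first member of $\mathcal G$ contained in $P$. The sets $Y'_G$ are pairwise disjoint; let $Y'$ be their union. Every facet in $Y$ contains exactly $\binom d{\leq i}$ members of $\mathcal G$. Averaging over all linear orders, we find one for which
\[
|Y'|\;\geq\;|\mathcal G|\cdot\binom n{\leq b}\Big/\binom d{\leq i}.
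\]

The subspace $x_GL_b\subseteq L_{i+b}$ restricts onto the space of all functions on $Y'_G$. It vanishes on $Y'_{G'}$ whenever $G'$ comes after $G$, since no facet in $Y'_{G'}$ contains $G$. By this triangularity, $L_{i+b}|_{Y'}=\kk^{Y'}$. Therefore $H_Y(i+b)\geq|Y'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separated}]
By the definition of $n$, we have $n\geq1$ and $(n-1)r\leq d-k-i$. The left side of (\ref{condition}) equals $\sum_{b=0}^n\binom nb(1+\lambda)^{-b}$. Let $b$ be the index of a largest term in this sum. The last term is smaller than the first, so $b\leq n-1$, and hence $k+(i+b)\leq d$. By (\ref{condition}),
\[
\binom nb\;\geq\;(1+\lambda)^{i+b+1}\binom d{\leq i}.
\]
Lemma \ref{growth}, with $a=k-1$, now shows that $H_Y(i+b)\geq(1+\lambda)^{i+b+1}H_Y(i)$ whenever $Y$ is the support of a nonzero function in $L_{k-1}$. The theorem follows from Proposition \ref{criterion}, applied with $i+b$ in place of $b$.
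\end{proof}

We record some explicit ranges in which (\ref{condition}) holds. The constants have not been optimized.

\begin{corollary}\label{ranges}
Let $\Delta$ be a $(d-1)$-dimensional complex that is Buchsbaum* over a field $\kk$, and let $j\geq1$.
\begin{enumerate}
\item[\rm(a)] If $\Delta$ is $r$-separated and $d\geq(14+3\log_2r)\,r\,j$, then $\hh_j\geq\hh_0+\cdots+\hh_{j-1}$. In particular, this holds if $\Delta$ is flag or balanced and $d\geq14j$.
\item[\rm(b)] If $\Delta$ is flag or balanced and $d\geq30j$, then $\hh_k\geq\hh_0+\cdots+\hh_{j-1}$ for all $j\leq k\leq d/2$.
\item[\rm(c)] If $\Delta$ is flag or balanced and $\rho=d/j\geq14$, then
\[
\hh_j\;\geq\;\Big(\frac{\rho-2}{2\ln\rho}-2\Big)(\hh_0+\cdots+\hh_{j-1}).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem \ref{separated} with $i=j-1$, taking $k=j$ in (a) and (c). In all three parts $d\geq14j$. We first check that
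\begin{equation}\label{estimate}
(n+1)\binom d{\leq j-1}\leq\Big(\frac{9d}{2j}\Big)^j .
\end{equation}
For $j=1$ this holds because $n\leq d$. For $j\geq2$ we have $n+1\leq d$, and comparison with a geometric series gives $\binom d{\leq j-1}\leq\frac{j}{d-2j+1}\binom dj$. The left side of (\ref{estimate}) is then at most $\frac76\,j\,(ed/j)^j$. Since $\frac76j\leq1.6^j$ and $1.6e<\frac92$, (\ref{estimate}) follows.

Consequently, for $\lambda=1$, condition (\ref{condition}) holds as soon as $(3/2)^{n/j}\geq9d/j$.

(a) Write $d=\rho rj$ and $s=\log_2r$. Then $n\geq(d-2j)/r\geq(\rho-2)j$, so it suffices to show that $(3/2)^{\rho-2}\geq9\rho\cdot2^s$. The function $(3/2)^\rho/\rho$ is increasing for $\rho\geq3$, so we may assume that $\rho=14+3s$. The required inequality becomes
\[
(3/2)^{12}\,(27/16)^s\geq126\,(1+3s/14).
\]
It holds because $(3/2)^{12}>129$ and $(27/16)^s\geq1+s/2$.

(b) Write $d=\rho j$. Then $n=d-k-j+2\geq(\rho/2-1)j$, so it suffices to show that $(3/2)^{\rho/2-1}\geq9\rho$. This holds for $\rho=30$, since $(3/2)^{14}>291$, and hence for all $\rho\geq30$.

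(c) Let $\lambda=\frac{\rho-2}{2\ln\rho}-2$. For $\rho\geq14$ we have $\lambda>0$ and $1+\lambda\leq2\rho/9$. By (\ref{estimate}), the right side of (\ref{condition}) is at most $\rho^{2j}$. Since $\ln\frac{2+\lambda}{1+\lambda}\geq\frac1{2+\lambda}$ and $n\geq(\rho-2)j$, the left side is at least $\exp\big(\frac{(\rho-2)j}{2+\lambda}\big)=\rho^{2j}$.
\end{proof}

The cross-polytope shows that for large $d$ the conclusion of (a) cannot be extended to $j\geq cd$ with $c>1/3$. It also shows that the factor in (c) is best possible up to a factor of order $\ln\rho$.

For homology spheres, Corollary \ref{ranges} and the Dehn--Sommerville relations $h_k=h_{d-k}$ give the following.

\begin{corollary}
Let $\Delta$ be a flag or balanced homology $(d-1)$-sphere over any field. Then $h_0\leq h_1\leq\cdots\leq h_{\lfloor d/14\rfloor}$. Moreover, if $1\leq j\leq d/30$, then $h_k\geq h_0+\cdots+h_{j-1}$ for all $j\leq k\leq d-j$.
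\end{corollary}

For balanced complexes, rank selection removes the logarithm from the comparison of consecutive $h$-numbers. We average over rank-selected subcomplexes as in \cite{GKN,JM}. Part (a) below is (\ref{BGLB}) up to an absolute constant. Part (b) extends the inequalities of \cite{GKN} and \cite{BK} for 2-CM complexes, which are the cases $k=2$ and $k=3$, to all degrees.

\begin{theorem}\label{balanced}
Let $\Delta$ be a $(d-1)$-dimensional balanced complex that is 2-CM over some field.
\begin{enumerate}
\item[\rm(a)] If $1\leq j\leq d/14$, then $(13j+1)\,h_j\geq(d-j+1)\,h_{j-1}$.
\item[\rm(b)] If $1\leq k\leq d-1$, then $d\cdot h_k\geq\binom dk h_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $t=14j$. By Corollary \ref{ranges}(a), $h_j(\Delta_T)\geq h_{j-1}(\Delta_T)$ for every $T\subseteq[d]$ with $|T|=t$. Summing over $T$ and using (\ref{ranksum}) gives
\[
\binom{d-j}{t-j}h_j\geq\binom{d-j+1}{t-j+1}h_{j-1}=\frac{d-j+1}{13j+1}\binom{d-j}{t-j}h_{j-1}.
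\]

(b) By Theorem \ref{first}, $h_k(\Delta_T)\geq h_1(\Delta_T)$ for every $T$ with $|T|=k+1$. Summing over $T$ gives $(d-k)\,h_k\geq\binom{d-1}{k}h_1$, which is equivalent to the claim.
\end{proof}

\section{Concluding Remarks}

The inequalities (\ref{BS}) remain open over $\mathbb{Q}$. Our results fall short of them in two ways: Theorem \ref{average} bounds $h_k$ by an average and loses a factor of $\ln2$, and Theorem \ref{separated} does not compare consecutive $h$-numbers near the middle degree. We have also not addressed the nonlinear conditions of the $g$-conjecture.

The factor $\ln2$ arises because Lemma \ref{plunnecke} allows the spaces $XL_b$ to grow exponentially, while for the boundary of a simplex they grow linearly. Removing this loss would be a natural next step toward (\ref{BS}).

\begin{question}
{\rm Let $\Delta$ be a $(d-1)$-dimensional complex that is 2-CM over some field. Is it true that $i\cdot h_k\geq h_1+\cdots+h_i$ whenever $1\leq i<k\leq d-i$?}
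\end{question}

Equality would hold for all stacked spheres, and Theorem \ref{first} gives the case $i=1$.

The conclusion of Corollary \ref{ranges}(a) is false for the boundary of a simplex, so some hypothesis such as separation is needed there. Its weaker consequence $h_j\geq h_{j-1}$ may need none.

\begin{question}
{\rm Is there a constant $c>0$ such that every $(d-1)$-dimensional rational homology sphere satisfies $h_{j-1}\leq h_j$ for all $j\leq cd$?}
\end{question}

\end{document}
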